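\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\less}{\smallsetminus}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Full Gromov compactness for strip shrinking without transversality}
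\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that pseudoholomorphic quilts of bounded energy, in which any number of adjacent strips shrink at arbitrary rates, have subsequences converging to finite bubble trees. No energy is lost and the bubbles connect. The Lagrangian correspondences need not compose transversely: it suffices that they compose cleanly, or that they are real-analytic. For transverse composition we obtain smooth convergence off a finite set, with no obedience condition on the widths. Examples show that both results fail for general smooth correspondences, the first even when the composition is immersed.
\end{abstract}

\maketitle

\section{Introduction}

Fix closed symplectic manifolds $M_0,\dots,M_r$ and compact embedded Lagrangian correspondences $L_j\subset M_{j-1}^-\times M_j$ for $1\le j\le r$. A {\bf block} is a set $I=\{p,\dots,q\}\subset\{1,\dots,r\}$ of consecutive indices. It has a fiber product and a projection
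\[
P_I=\{(x_{p-1},\dots,x_q)\mid (x_{j-1},x_j)\in L_j \ \ \forall j\in I\},\qquad \pi\colon P_I\to X_I=M_{p-1}^-\times M_q ,
\]
and $\pi(P_I)$ is the {\bf geometric composition} $L_p\circ\dots\circ L_q$. If the strips between the seams $L_p,\dots,L_q$ of a pseudoholomorphic quilt shrink, one expects a limit with a single seam labeled by $\pi(P_I)$, together with bubbles.

Wehrheim--Woodward \cite{WW} introduced this degeneration for $r=2$ and embedded composition, and excluded bubbling by monotonicity. Bottman--Wehrheim \cite{BW} treated $r=2$ and immersed composition. They proved smooth convergence away from finitely many points, and found at each of these points one nonconstant bubble: a sphere, a disk, a figure eight or a squashed eight. Their width functions must be real-analytic and shrink ``obediently''; in particular each derivative must be bounded by a multiple of the minimal width. Bottman \cite{B1} removed the singularity of a figure eight when the composition is cleanly immersed. Under that assumption \cite{BW} also describes the expected bubble tree, but postpones the proof of convergence to it. We know of no proof in the literature. Nor do we know of a compactness theorem for nontransverse composition, or for several strips shrinking at unrelated rates. The latter occurs in the witch curves \cite{B2} that underlie the proposed symplectic $(A_\infty,2)$-category \cite{BW2,BW3}.

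This paper proves such a theorem. To state the hypotheses, set
\[
N_I=\prod_{j\in I}M_{j-1}^-\times M_j,\qquad L_I=\prod_{j\in I}L_j\subset N_I .
\]
Let $\Delta_I\subset N_I$ be the submanifold on which the two copies of $M_i$ agree for $p\le i<q$, so that $P_I\cong L_I\cap\Delta_I$. In $N_I\times N_I^-$ consider the Lagrangians
\[
A_I=L_I\times L_I,\qquad B_I=\{(y,y')\in\Delta_I\times\Delta_I\mid \pi(y)=\pi(y')\}.
\]
Their intersection is $P_I\times_{X_I}P_I$. We use three alternative hypotheses.
\begin{itemize}
\item[\bf (T)] For every block, $L_I$ is transverse to $\Delta_I$.
\item[\bf (C)] For every block, $A_I$ and $B_I$ intersect cleanly.
\item[\bf (A)] The manifolds $M_i$, their symplectic forms $\om_i$, and the $L_j$ are real-analytic.
\end{itemize}
For $r=2$, (T) is immersed composition, and (T) together with (C) is cleanly immersed composition. Condition (C) alone allows $\pi$ to have fibers of positive dimension, as for the correspondences $M/\!/G\to M\to M/\!/G$ of a free symplectic reduction. Condition (A) does not restrict how the correspondences meet, so the composition may be singular. The almost complex structures need only be smooth in all cases.

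\subsection{Analytic results}
As in \cite{BW} we work on a square. Consider quilts $v^\nu$ on $(-1,1)^2$ with bounded energy and smoothly converging almost complex structures. Their seams are graphs of smooth functions $f_1^\nu<\dots<f_r^\nu$, about which we assume only that $f_j^\nu\to0$ in $\cC^1$.

\medskip\noindent{\bf Theorem~\ref{thm:hard} (compactness up to bubbling):}
Assume (T), (C) or (A). In a subsequence, the two outer maps converge uniformly up to the seam away from a finite set $Z$, and the limit has seam values in $L_1\circ\dots\circ L_r$. Energy is lost only at $Z$. Each point of $Z$ absorbs a definite amount of energy and produces a nonconstant bubble. If (T) holds and $f_j^\nu\to0$ in $\cC^\infty$, then all $r+1$ maps converge with all derivatives away from $Z$.

\medskip\noindent{\bf Theorem~\ref{thm:soft} (full Gromov compactness):}
Assume (C) or (A). A subsequence converges to a finite stable bubble tree. The tree carries all of the energy, and adjacent components have matching values at the nodes.

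\medskip
For $r=2$ and (T), the first theorem is the main theorem of \cite{BW} with the analyticity and obedience of the widths removed. For $r=2$ with (T) and (C), the second proves the bubble tree convergence anticipated there. Corollary~\ref{cor:bubbles} extends the energy gap of \cite{BW} and the removal of singularity of \cite{B1}.

One would like to have these theorems with no hypothesis on the correspondences, but that is false. In Example~\ref{ex:1} the correspondences are smooth and energy concentrates at infinitely many points. In Example~\ref{ex:2} condition (T) holds, yet no finite bubble tree carries all of the energy. We do not decide whether countable trees suffice under (T) alone. Without (T) we make no claim about convergence of the maps on the shrinking strips, although we do account for their energy.

\subsection{Methods and their sources}
The compactness proof in \cite{BW} rests on width-independent elliptic estimates, which need transversality. We start instead from an isoperimetric inequality for quilted loops, viewed as paths from $A_I$ to $B_I$. For paths between Lagrangians this inequality is due to Po\'zniak \cite{Po} in the clean case and to Solomon--Verbitsky \cite[Thm.~5.1]{SV} in the analytic case. A quilted version for cleanly immersed composition appears in \cite{B1}. We combine it with Morrey's growth method and \L ojasiewicz's finite length argument, in an induction on scales that needs no mean value inequality.

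Without transversality, energy could still spread out along the limit seam. Proposition~\ref{prop:seam} rules this out. It uses an estimate in the spirit of the Bochnak--\L ojasiewicz inequality, and a variant of McShane's extension formula. The derivative bounds of Proposition~\ref{prop:der} use transversality to control boundary values, as in \cite{WW,B1}. Obedience is avoided because we never straighten the seams. The tree is built by the usual induction \cite[Ch.~4--5]{MS}, with extra components that record the collisions of seams as in \cite{B2}.

\section{Quilts with many seams and their bubbles}\label{sec:quilts}

\begin{center}
\fbox{\parbox{0.9\textwidth}{In \S\ref{sec:quilts}, \S\ref{sec:comp} and Appendix~\ref{app:proofs} we work under one of (T), (C), (A). Almost complex structures are smooth, compatible and domain-dependent, with values in a fixed $\cC^0$-compact set. The constants in this section depend only on that set, on the $M_i$ and $L_j$, and on fixed Riemannian metrics. They never depend on the seams.}}
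\end{center}

We write $z=(s,t)$, and $Q_\rho(z)=z+(-\rho,\rho)^2$, $Q_\rho=Q_\rho(0)$. The symbol $\varpi$ stands for a nondecreasing function with $\varpi(x)\to0$ as $x\to0$. Like $C$, it may change from line to line.

\begin{definition}
Let $U$ be a square, a square annulus, or $\R^2$. Let $f_1<\dots<f_r$ be smooth functions on the projection of $U$ to the $s$-axis, with $|f_j'|\le\frac14$, and put $f_0=-\infty$, $f_{r+1}=\infty$. The {\bf patches} are $\Omega_i=\{f_i(s)\le t\le f_{i+1}(s)\}\cap U$, with {\bf widths} $w_i=f_{i+1}-f_i$. A {\bf quilt} on $U$ is a tuple $v$ of smooth maps $v_i\colon\Omega_i\to M_i$ such that
\[
\partial_sv_i+J_i(z,v_i)\partial_tv_i=0,\qquad (v_{j-1},v_j)(s,f_j(s))\in L_j
\]
wherever these expressions are defined. Its {\bf energy measure} is $\mu=\mu_v=\sum_iv_i^*\om_i$, and its energy is $E(v)=\mu(U)$.
\end{definition}

The measure $\mu$ is uniformly comparable to $|dv|^2\,ds\,dt$. We will control oscillation by the potential
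\[
\cP(z,\rho)=\int_{Q_\rho(z)}\frac{|dv(\zeta)|}{|\zeta-z|}\,d\zeta .
\]
By Cauchy--Schwarz, for $\Lambda>1$,
\begin{equation}\label{eq:CS}
\cP(z,\Lambda\rho)-\cP(z,\rho)\le C_\Lambda\,\mu\bigl(Q_{\Lambda\rho}(z)\less Q_\rho(z)\bigr)^{1/2}.
\end{equation}

\begin{definition}
A {\bf loop} for the block $I$ is a cyclic sequence of piecewise smooth arcs
\[
\gamma_{p-1},\ \gamma_p^+,\dots,\gamma_{q-1}^+,\ \gamma_q,\ \gamma_{q-1}^-,\dots,\gamma_p^- ,
\]
where the subscript $i$ indicates the target $M_i$. The end of each arc must be related to the start of the next by the corresponding $L_j$. The arcs $\gamma_{p-1},\gamma_q$ are {\bf outer} and the others are {\bf inner}. A closed curve in a single $M_i$ counts as a loop for the diagonal correspondence. The total length of the arcs is $\ell(\gamma)$. A loop is
\begin{itemize}
\item {\bf $\eta$-small} if each arc has diameter at most $\eta$;
\item {\bf degenerate} if each $\gamma_i^-$ is the reverse of $\gamma_i^+$, and each outer arc is a path followed by its reverse;
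\item {\bf $\eta$-contractible} if a family of $\eta$-small loops joins it to a degenerate loop.
\end{itemize}
\end{definition}

If the horizontal sides of a closed rectangle $\cR\subset U$ meet no seam, then $v$ restricts to a loop $\Gamma(\cR)$ on the counterclockwise boundary of $\cR$. The {\bf area swept} by a family of loops $\gamma_\tau$ is the sum over all arcs of $\iint\om(\partial_\tau\gamma,\dot\gamma)$.

\begin{lemma}[Action]\label{lem:action}
There are $\eta_0>0$, $\theta\in(\frac12,1]$ and a function $\cA$ with the following properties. It is defined on $\eta_0$-contractible loops, and under {\rm(C)} or {\rm(A)} on all $\eta_0$-small loops.
\begin{itemize}
\item[(i)] $\cA$ vanishes on constant loops and on degenerate loops. Its change along a family of loops is the area swept.
\item[(ii)] $|\cA(\gamma)|\le C\ell(\gamma)^{2\theta}$. Here $\theta=1$ unless {\rm(A)} is the hypothesis in use.
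\item[(iii)] If {\rm(T)} holds and $\gamma$ is $\eta$-contractible, then $\diam(\gamma_i^+\cup\gamma_i^-)\le\varpi(\eta)$ for all inner arcs.
\end{itemize}
\end{lemma}

\begin{lemma}[Oscillation]\label{lem:osc}
Let $z=(s,t)$ and $z'$ lie in $\Omega_i$, with $|z-z'|_\infty\le\rho\le w_i(s)/12$ and $Q_{6\rho}(z)\cup Q_{6\rho}(z')\subset U$. Then
\[
d(v_i(z),v_i(z'))\le C\bigl(\cP(z,6\rho)+\cP(z',6\rho)\bigr).
\]
Consequently, let $S\subset\Omega_i$ be a segment of length at most $\Lambda\rho$ which is either vertical or satisfies $w_i\ge\rho$ along its length. If $\cP(\cdot,\rho)\le\eta$ on $S$, then $\diam v_i(S)\le C_\Lambda\eta$.
\end{lemma}

The next two lemmas are the main estimates. Put $\kappa=\theta-\frac12\in(0,\frac12]$.

\begin{lemma}[Small energy]\label{lem:eps}
There is $\eps_0\in(0,1]$ such that every quilt on $Q_R(z)$ with energy $E\le\eps_0$ satisfies
\[
\cP(z,\sigma)+\mu(Q_\sigma(z))^{1/2}\le C\Bigl(\frac{E}{\log(R/\sigma)}\Bigr)^{\kappa}\qquad\forall\;0<\sigma\le R/2 .
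\]
If {\rm(T)} holds, then moreover $\diam v_i(\Omega_i\cap Q_\sigma(z))\le\varpi(\sigma/R)$ for all $i$.
\end{lemma}

\begin{lemma}[Necks]\label{lem:neck}
Assume {\rm(C)} or {\rm(A)}. After decreasing $\eps_0$ the following holds. Let $v$ be a quilt on $Q_R\less\overline Q_\rho$, where $R\ge32\rho$, with energy $E\le\eps_0$. Suppose that $|f_j(0)|\le\rho$ for all $j$ in a possibly empty block $I$, and that all other seams miss $Q_R$. Call the patches $p-1$ and $q$ outer; if $I=\emptyset$, the only patch present is outer. Then:
\begin{itemize}
\item[(a)] $\mu(Q_{R/\Lambda}\less Q_{\Lambda\rho})\le C(\log\Lambda)^{-2\kappa}$ for all $\Lambda\ge16$.
\item[(b)] On $Q_{R/4}\less Q_{4\rho}$, the image of each outer patch has diameter at most $CE^\kappa$.
\item[(c)] If {\rm(T)} also holds, then on $Q_{R/4}\less Q_{4\rho}$ each of the two halves $\pm s>0$ of each other patch has image of diameter at most $\varpi(E)$.
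\end{itemize}
\end{lemma}

These four lemmas are proved in Appendix~\ref{app:proofs}. Letting $R\to\infty$ in the last two gives the following.

\begin{corollary}\label{cor:bubbles}
A nonconstant quilt on $\R^2$ with horizontal seams has energy greater than $\eps_0$. Under {\rm(C)} or {\rm(A)}, if its energy is finite, then $v_0$ and $v_r$ have limits at infinity. If {\rm(T)} also holds, then the other maps have limits as $s\to\infty$ and as $s\to-\infty$.
\end{corollary}

\section{Gromov compactness for strip shrinking}\label{sec:comp}

We need a class of sequences that is closed under rescaling.

\begin{definition}
Let $U$ be $Q_1$ or $\R^2$. A {\bf shrinking sequence} on $U$ consists of quilts $v^\nu$ of bounded energy, on squares exhausting $U$, such that
\[
J_i^\nu\to J_i^\infty\ \text{ in }\cC^\infty_\loc,\qquad (f_j^\nu)'\to0\ \text{ in }\cC^0_\loc,\qquad f_j^\nu(0)\to\tau_j\in[-\infty,\infty].
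\]
The sequence is {\bf smooth} if (T) holds and $(f_j^\nu)'\to0$ in $\cC^\infty_\loc$. Put $\tau_0=-\infty$ and $\tau_{r+1}=\infty$. The patch $i$ is {\bf thick} if $\tau_i<\tau_{i+1}$, and {\bf thin} if $\tau_i=\tau_{i+1}$ is finite. Each finite value $\tau$ of the $\tau_j$ gives a {\bf limit seam} $\{t=\tau\}$, with block $I=\{j\mid\tau_j=\tau\}$.

A {\bf degenerate quilt} $u$ with finite singular set $Z\subset U$ consists of continuous maps
\[
u_i\colon(U\less Z)\cap\{\tau_i\le t\le\tau_{i+1}\}\to M_i
\]
for the thick patches. They are $J_i^\infty$-holomorphic in the interior, have finite energy, and satisfy $(u_{p-1},u_q)\in\pi(P_I)$ on each limit seam.

We say that $v^\nu$ {\bf converges to $u$ off $Z$} if for each thick patch
\begin{equation}\label{eq:conv}
v_i^\nu(z^\nu)\to u_i(z)\qquad\text{whenever }\ \Omega_i^\nu\ni z^\nu\to z\in U\less Z ,
\end{equation}
and the convergence is $\cC^\infty_\loc$ away from $Z$ and the limit seams. It converges {\bf smoothly} if in addition each derivative of each $v_i^\nu$ is bounded locally on $U\less Z$, uniformly in $\nu$, and \eqref{eq:conv} also holds for the thin patches, with smooth paths $u_i(s)$ as limits.
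\end{definition}

In the smooth case the paths $u_i(s)$ lift the seam values to $P_I$. Moreover the maps $v_i^\nu(s,f_j^\nu(s)+t)$, for $i\in\{j-1,j\}$, then converge with all derivatives up to the seam, as in \cite{BW}. If a shrinking sequence is rescaled by $z\mapsto z^\nu+\rho^\nu z$, where $z^\nu$ converges in $U$ and $\rho^\nu\to0$, then a subsequence is a shrinking sequence on $\R^2$. Smoothness is inherited.

\begin{theorem}\label{thm:hard}
Assume {\rm(T)}, {\rm(C)} or {\rm(A)}. Every shrinking sequence has a subsequence for which there are a finite set $Z\subset U$ and a degenerate quilt $u$ with the following properties.
\begin{enumerate}
\item $v^\nu$ converges to $u$ off $Z$. The convergence is smooth if the sequence is smooth.
\item The measures $\mu_{v^\nu}$ converge weakly to $\mu_u+\sum_{z\in Z}m(z)\delta_z$, where $m(z)\ge\eps_0$.
\item At each point of $Z$, some rescaling of the sequence converges, with empty singular set, to a nonconstant degenerate quilt on $\R^2$.
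\end{enumerate}
\end{theorem}

For $r=2$, the possible patterns of $\tau_1,\tau_2$ in (3) are the seven bubbling scenarios of \cite{BW}. Clearly $m(z)$ is at least the energy of the bubble in (3).

\begin{theorem}\label{thm:soft}
Assume {\rm(C)} or {\rm(A)}, and let $v^\nu$ be a shrinking sequence on $Q_1$. After passing to a subsequence, there is a finite rooted tree whose vertices $\alpha$ carry maps $\phi_\alpha^\nu(z)=z_\alpha^\nu+\rho_\alpha^\nu z$ and degenerate quilts $u_\alpha$ with singular sets $Z_\alpha$. At the root, $\phi_\alpha^\nu$ is the identity of $Q_1$. At the other vertices, $\rho_\alpha^\nu\to0$ and the domain of $u_\alpha$ is $\R^2$. The following hold.
\begin{enumerate}
\item {\bf Convergence:} $v^\nu\circ\phi_\alpha^\nu$ converges to $u_\alpha$ off $Z_\alpha$, smoothly if the sequence is smooth.
\item {\bf Nesting:} The children $\beta$ of $\alpha$ correspond bijectively to the points $z_\beta\in Z_\alpha$, and $(\phi_\alpha^\nu)^{-1}\circ\phi_\beta^\nu\to z_\beta$ locally uniformly. The seams that stay finite at $\beta$ are exactly those whose limit at $\alpha$ passes through $z_\beta$.
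\item {\bf Energy identity:} The energy measures of $v^\nu\circ\phi_\alpha^\nu$ converge weakly to $\mu_{u_\alpha}+\sum_\beta m_\beta\delta_{z_\beta}$, where $m_\beta$ is the sum of the energies of $u_\beta$ and of all its descendants.
\item {\bf Bubbles connect:} For each thick patch $i$ of $u_\alpha$ whose closure contains $z_\beta=(s_\beta,t_\beta)$, the limits
\[
\lim_{z\to z_\beta}u_{\alpha,i}(z)\qquad\text{and}\qquad\lim_{z\to\infty}u_{\beta,i}(z)
\]
exist and agree. If the sequence is smooth, then for each thin patch $i$ of $u_\alpha$ through $z_\beta$, the limits of $u_{\alpha,i}$ as $s\to s_\beta\pm0$ and of $u_{\beta,i}$ as $s\to\pm\infty$ exist and agree.
\item {\bf Stability:} If $\beta$ is not the root and $E(u_\beta)=0$, then either $Z_\beta$ has at least two points, or it has one point and some limit seam of $u_\beta$ misses that point.
\end{enumerate}
\end{theorem}

We first prove the two theorems, up to two propositions that occupy the rest of the section.

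\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Pass to a subsequence with $\mu^\nu:=\mu_{v^\nu}\to\mu$ weakly, and let $Z$ be the finite set where $\mu(\{z\})\ge\eps_0$. Every other point is the center of a square on which $v^\nu$ has energy less than $\eps_0$ for large $\nu$. By Lemma~\ref{lem:eps}, $\cP(\cdot,\sigma)\to0$ as $\sigma\to0$, uniformly in large $\nu$ and on compact subsets of $U\less Z$.

On such subsets Lemma~\ref{lem:osc} now has two consequences. The maps on thick patches are equicontinuous, and the images of vertical segments in thin patches have diameters tending to zero uniformly. Extend each thick map constantly along vertical lines outside its patch, and apply Arzel\`a--Ascoli. This gives \eqref{eq:conv} for a subsequence. The limit satisfies the seam conditions because the $L_j$ are compact.

Proposition~\ref{prop:der} below gives $\cC^\infty_\loc$-convergence away from $Z$ and the limit seams. For a smooth sequence it gives smooth convergence of a further subsequence. This proves (1), and shows that $\mu=\mu_u$ away from $Z$ and the limit seams. Proposition~\ref{prop:seam} below says that $\mu$ vanishes on the limit seams outside $Z$, which proves (2).

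For (3), let $z_0\in Z$ and choose $\delta$ with $\mu(\overline Q_{3\delta}(z_0)\less\{z_0\})<\eps_0/4$. Let $Q_{\rho^\nu}(z^\nu)$ be a smallest square with center in $\overline Q_\delta(z_0)$ and energy $\eps_0/2$. Then $\rho^\nu\to0$ and $z^\nu\to z_0$. After rescaling this square to $Q_1$, the limit measure has no atom of mass greater than $\eps_0/2$, and gives $\overline Q_1$ mass at least $\eps_0/2$. Parts (1) and (2), applied to the rescaled sequence, finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
Theorem~\ref{thm:hard} provides the root. Suppose that a vertex $\alpha$ has been constructed, with limit measure $\mu_\alpha$. We construct the child $\beta$ at a point of $Z_\alpha$. We work in the coordinates of $\alpha$, translated so that this point is $0$. Let $m\ge\eps_0$ be its mass, and let $I$ be the possibly empty block of seams whose limits pass through it.

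Choose $\delta$ so that $\overline Q_{3\delta}$ meets no other limit seam and $\mu_\alpha(\overline Q_{3\delta})<m+\eps_0/4$. Let $Q_{\rho^\nu}(z^\nu)$, with $z^\nu=(s^\nu,t^\nu)\in\overline Q_\delta$, be a smallest square of energy $m-\eps_0/2$. Then $\rho^\nu\to0$ and $z^\nu\to0$. Set
\[
\sigma^\nu=\max\Bigl\{\rho^\nu,\ \max_{j\in I}|f_j^\nu(s^\nu)-t^\nu|\Bigr\}\longrightarrow0 ,
\]
and define $\beta$ by the rescaling $z\mapsto z^\nu+\sigma^\nu z$. Theorem~\ref{thm:hard} gives $u_\beta$, $Z_\beta$ and a limit measure $\mu_\beta$. Properties (1) and (2) hold by construction.

For large $\nu$ the annulus $Q_\delta(z^\nu)\less\overline Q_{\sigma^\nu}(z^\nu)$ has energy less than $3\eps_0/4$, so it satisfies the hypotheses of Lemma~\ref{lem:neck}. By part (a) of that lemma,
\begin{equation}\label{eq:noneck}
\mu^\nu\bigl(Q_{\delta/\Lambda}(z^\nu)\less Q_{\Lambda\sigma^\nu}(z^\nu)\bigr)\le C(\log\Lambda)^{-2\kappa}.
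\end{equation}
Letting first $\nu\to\infty$ and then $\Lambda\to\infty$, we find $\mu_\beta(\R^2)=m$. That is,
\begin{equation}\label{eq:mass}
m=E(u_\beta)+\sum_{z\in Z_\beta}\mu_\beta(\{z\}).
\end{equation}

Next apply Lemma~\ref{lem:neck}(b) to the annulus in \eqref{eq:noneck}. On $Q_{\delta/4\Lambda}(z^\nu)\less Q_{4\Lambda\sigma^\nu}(z^\nu)$, the image of an outer patch $i$ has diameter at most $C(\log\Lambda)^{-2\kappa^2}$. The same bound therefore holds for the union of the image of $u_{\alpha,i}$ near $0$ and the image of $u_{\beta,i}$ near $\infty$. Letting $\Lambda\to\infty$ proves the first assertion of (4). The second follows in the same way from Lemma~\ref{lem:neck}(c).

After passing to a subsequence, one of two cases occurs.
\begin{itemize}
\item $\rho^\nu/\sigma^\nu$ has a positive limit. By minimality of $\rho^\nu$, every atom of $\mu_\beta$ has mass at most $m-\eps_0/2$. If $E(u_\beta)=0$, then \eqref{eq:mass} forces at least two atoms.
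\item $\rho^\nu/\sigma^\nu\to0$. Then $\mu_\beta(\{0\})\ge m-\eps_0/2$, so $Z_\beta=\{0\}$. Some seam in $I$ converges to one of the lines $t=\pm1$, so fewer than $|I|$ seams pass through $0$ in the limit.
\end{itemize}
This proves (5). In both cases the nonnegative integer $\lfloor2m/\eps_0\rfloor+|I|$ is strictly smaller at each point of $Z_\beta$ than at the point we started from. Every $Z_\beta$ is finite, so the construction stops after finitely many steps. Finally, (3) follows from \eqref{eq:mass} by induction from the leaves.
\end{proof}

In the next two propositions, $\mu$, $Z$ and $u$ are as in the first two paragraphs of the proof of Theorem~\ref{thm:hard}.

\begin{proposition}\label{prop:der}
Let $z_0\in U\less Z$. Suppose that the sequence is smooth, or that $z_0$ lies on no limit seam. Then for each $k\ge1$, the derivatives of order at most $k$ of all the maps $v_i^\nu$ are bounded near $z_0$, uniformly in $\nu$.
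\end{proposition}

\begin{proof}
{\it Step 1: Rescaling.}
By Lemmas~\ref{lem:osc} and~\ref{lem:eps}, the maps on all patches are equicontinuous on a small closed square $Q$ around $z_0$. If the claim fails, pass to a subsequence along which the derivatives blow up on the concentric square of half the size, and along which each $v_i^\nu$ maps $Q\cap\Omega_i^\nu$ into a fixed Darboux chart.

The function $N^\nu=\max_i\max_{1\le m\le k}|\nabla^mv_i^\nu|^{1/m}$ is upper semicontinuous. Choose $z^\nu$ maximizing $\dist(\cdot,\partial Q)\,N^\nu$, and rescale around $z^\nu$ by $1/N^\nu(z^\nu)$. We call the rescaled quilts $v$, suppressing $\nu$. They satisfy $N(0)=1$ and $N\le2$ on $Q_1$.

Pass to a subsequence and to a smaller square. We may then assume that the seams which meet it form a possibly empty block $I$, and tend to $0$ in $\cC^\infty$. By equicontinuity, the maps $v_i$ converge uniformly to constants $x_i$, which form a point $x\in P_I$ if $I\ne\emptyset$. All bounds below are uniform in $\nu$.

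\smallskip
{\it Step 2: An integral estimate.}
Let $m\in\{k,k+1\}$ and $\xi=\partial_s^mv$. Differentiating $\partial_tv=J\partial_sv$ gives
\begin{equation}\label{eq:dCR}
|\nabla^mv|+|\partial_s\xi+J\partial_t\xi|\le C(1+|\xi|).
\end{equation}
For a function $g(s)$ with bounded derivatives, it also gives
\begin{equation}\label{eq:curve}
\frac{d^m}{ds^m}v(s,g(s))=(1+g'J)^m\,\xi+\text{terms in the derivatives of $v$ of orders $1,\dots,m-1$}.
\end{equation}
Let $\chi$ be a cutoff function that is independent of $t$ near $t=0$. Write $\|\cdot\|$ for the $L^2$-norm over all patches, and $\|\cdot\|_\Sigma$ for the $L^2$-norm of the boundary values on both sides of all seams. We claim that
\begin{equation}\label{eq:L2}
\|d(\chi\xi)\|^2+\|\chi\xi\|_\Sigma^2\le C\Bigl(1+\int_{\supp\chi}|\xi|^2\Bigr).
\end{equation}

Near $x$, write $L_j$ as the zero set of a submersion $G_j$. Differentiate the seam condition $m$ times along the seam, using \eqref{eq:curve}. The result is
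\[
T_j(s)(\xi_{j-1},\xi_j)=b_j(s),\qquad T_j=dG_j\circ(1+f_j'J)^m,\qquad J=J_{j-1}\oplus J_j .
\]
Here $|T_j'|+|b_j|\le C$ and $|b_j'|\le C(1+|\xi|)$, and $T_j\to dG_j(x)$ uniformly.

The map $1+f_j'J$ multiplies $\om=(-\om_{j-1})\oplus\om_j$ by the scalar $1+(f_j')^2$. Hence $\ker T_j(s)$ is Lagrangian. Along the seam write
\[
\xi=(\xi_{j-1},\xi_j)=\zeta+c,\qquad c=T_j^*(T_jT_j^*)^{-1}b_j,\qquad\zeta\in\ker T_j .
\]
Then $|c|\le C$ and $|c'|\le C(1+|\xi|)$. Since $T_j\zeta'=-T_j'\zeta$ and the kernel is Lagrangian, $|\om(\zeta,\zeta')|\le C|\zeta|^2$. It follows that
\[
\om(\xi,\xi')=\om(c,\zeta)'+O(1+|\xi|^2).
\]
By Stokes' theorem and an integration by parts along each seam,
\[
\sum_i\int_{\Omega_i}\om_i\bigl(\partial_s(\chi\xi),\partial_t(\chi\xi)\bigr)=\frac12\sum_{j\in I}\int\chi^2\,\om(\xi,\xi')\,ds\le C\bigl(1+\|\chi\xi\|_\Sigma^2\bigr).
\]
In the metric $\om_i(\cdot,J_i\cdot)$ we have $|a|^2+|b|^2=|a+J_ib|^2+2\om_i(a,b)$. With \eqref{eq:dCR} this yields
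\begin{equation}\label{eq:first}
\|d(\chi\xi)\|^2\le C\Bigl(1+\int_{\supp\chi}|\xi|^2+\|\chi\xi\|_\Sigma^2\Bigr).
\end{equation}

If $I=\emptyset$, this is \eqref{eq:L2}. Otherwise (T) holds. Taking symplectic complements, transversality says that $d\pi$ is injective on $TL_I\cap T\Delta_I$. So the equations $dG_j(x)(y_{j-1},y_j)=0$, $j\in I$, together with $y_{p-1}=0$ and $y_q=0$, have only the trivial solution. Hence for large $\nu$ and each $s$, all seam values of $\xi$ are bounded by
\[
C\Bigl(1+|\xi_{p-1}(s,f_p(s))|+|\xi_q(s,f_q(s))|+\sum_{p\le i<q}\int_{f_i(s)}^{f_{i+1}(s)}|\partial_t\xi_i|\,dt\Bigr).
\]
Multiply by $\chi$, square, and integrate in $s$. Use the trace inequality on the two outer patches and Cauchy--Schwarz on the thin ones. We obtain
\[
\|\chi\xi\|_\Sigma^2\le C\Bigl(1+\|\chi\xi\|\,\|d(\chi\xi)\|+\max(f_q-f_p)\,\|d(\chi\xi)\|^2\Bigr).
\]
Since $\max(f_q-f_p)\to0$, this and \eqref{eq:first} imply \eqref{eq:L2}.

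\smallskip
{\it Step 3: Conclusion.}
For $m=k$ the right side of \eqref{eq:L2} is bounded, so $\partial_s^{k+1}v$ is bounded in $L^2$ near $0$. With a smaller cutoff, the right side of \eqref{eq:L2} is then bounded for $m=k+1$.

Let $i$ be a patch that realizes $N(0)=1$. Choose a graph $t=g(s)$ through $0$ inside $\Omega_i$, with $g\to0$ in $\cC^\infty$. For a thin patch take a convex combination of its two seams, for an outer patch take a translate of its seam, and if $I=\emptyset$ take $g=0$. Integrating in $t$ bounds the $L^2$-norm of $\chi\xi$ on this graph by $C(\|\chi\xi\|_\Sigma+\|d(\chi\xi)\|)$.

Thus $s\mapsto v_i(s,g(s))$ is bounded in $W^{k+1,2}$ near $0$. It converges uniformly to a constant, hence also in $\cC^k$. Use \eqref{eq:curve} for $m=1,\dots,k$ in turn, together with the Cauchy--Riemann equation. It follows that all derivatives of $v_i$ at $0$ of orders $1,\dots,k$ tend to zero. This contradicts $N(0)=1$.
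\end{proof}

\begin{proposition}\label{prop:seam}
The measure $\mu$ vanishes on each limit seam outside $Z$.
\end{proposition}

\begin{proof}
We work near a point outside $Z$ on a limit seam with block $I$, and translate this point to $0$. Choose a square $Q$ around $0$ so small that the following hold for large $\nu$. Only the seams in $I$ meet $Q$. Vertical segments in thin patches have images of diameter at most $\eta_0$. The maps $v_{p-1}^\nu$ and $v_q^\nu$ take values in fixed compact subsets of coordinate balls of diameter at most $\eta_0$. Under (A) we use analytic coordinates.

Let $V\subset X_I$ be the product of the two balls. Choose primitives $\lambda_{p-1},\lambda_q$ of the symplectic forms on them, and put $\lambda=(-\lambda_{p-1})\oplus\lambda_q$. For $y,y'\in V$, let $S(y,y')$ be the integral of $\lambda$ over the straight segment from $y$ to $y'$. Fold the limit to a map
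\[
u(s,t)=(u_{p-1}(s,-t),u_q(s,t))\colon\ Q^+=Q\cap\{t\ge0\}\to V .
\]
It is continuous, lies in $W^{1,2}$, and is smooth for $t>0$. The curves
\[
b^\nu(s)=\bigl(v_{p-1}^\nu(s,f_p^\nu(s)),\,v_q^\nu(s,f_q^\nu(s))\bigr)
\]
converge uniformly to $b=u(\cdot,0)$.

\smallskip
{\it Step 1: A primitive along the seam.}
Define $\varphi^\nu$, up to a constant, by letting $\varphi^\nu(s')-\varphi^\nu(s)$ be the energy of the thin patches over $[s,s']$ plus $\int_s^{s'}(b^\nu)^*\lambda$.

Consider the loop whose inner arcs are the vertical segments at $s$ and $s'$, and whose outer arcs run along the seams $f_p^\nu$ and $f_q^\nu$. It contracts as $s'\to s$, so by Lemma~\ref{lem:action}(i) its action is the energy of the thin patches over $[s,s']$. Replacing its outer arcs by straight segments gives a loop $\gamma^\nu(s,s')$ with
\begin{equation}\label{eq:phi}
\cA(\gamma^\nu(s,s'))=\varphi^\nu(s')-\varphi^\nu(s)-S(b^\nu(s),b^\nu(s')).
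\end{equation}

Let $\ell^\nu(s)$ be the total length of the inner arcs at $s$. By Cauchy--Schwarz, $\ell^\nu\to0$ in $L^2$. Pass to a subsequence so that $\ell^\nu(s)\to0$ for almost every $s$, and call such $s$ good. Normalize $\varphi^\nu$ to vanish at one good point. By Lemma~\ref{lem:action}(ii),
\begin{equation}\label{eq:phibound}
|\cA(\gamma^\nu(s,s'))|\le C\bigl(|b^\nu(s)-b^\nu(s')|+\ell^\nu(s)+\ell^\nu(s')\bigr)^{2\theta}.
\end{equation}
Hence $|\varphi^\nu|\le C(1+(\ell^\nu)^2)$, and $\limsup_\nu|\varphi^\nu(s)-\varphi^\nu(s')|\le C|b(s)-b(s')|$ for good $s,s'$. A diagonal subsequence therefore converges at all good points, and in $L^1$, to a continuous function $\varphi$.

Let $\chi\in\cC_c^\infty(Q)$ be even in $t$ and independent of $t$ near $t=0$. Stokes' theorem on the two outer patches gives, for large $\nu$,
\[
\int\chi\,d\mu^\nu=\int\chi(s,0)\,d\varphi^\nu(s)-\sum_{i=p-1,q}\int_{\Omega_i^\nu}d\chi\wedge(v_i^\nu)^*\lambda_i .
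\]
The forms $(v_i^\nu)^*\lambda_i$, extended by zero, converge weakly in $L^2$. Therefore
\begin{equation}\label{eq:weak}
\int\chi\,d\mu=-\int\partial_s\chi(s,0)\,\varphi(s)\,ds-\int_{Q^+}d\chi\wedge u^*\lambda .
\end{equation}

\smallskip
{\it Step 2: A pointwise estimate.}
We claim that there is $C_0$ such that every $s_0$ has a neighborhood in which all $s,s'$ satisfy
\begin{equation}\label{eq:star}
|\varphi(s')-\varphi(s)-S(b(s),b(s'))|\le C_0\bigl(|b(s)-b(s_0)|+|b(s')-b(s_0)|\bigr)\,|b(s)-b(s')| .
\end{equation}
By continuity it suffices to treat good $s,s'$. If $\theta=1$, the claim follows from \eqref{eq:phi} and \eqref{eq:phibound}. So assume (A).

For $x,x'\in P_I\cap\pi^{-1}(V)$, let $D(x,x')$ be the action of the loop with constant inner arcs given by $x$ and $x'$, and with straight outer arcs. Along a subsequence, the inner arcs of $\gamma^\nu(s,s')$ shrink in length to points. So the left side of \eqref{eq:star} equals $|D(x,x')|$ for some $x,x'$ lying over $b(s),b(s')$. The formula for $\cA$ in Appendix~\ref{app:proofs} shows that $D$ is locally the restriction of an analytic function.

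Put $a=b(s_0)$, and suppose that \eqref{eq:star} fails in every neighborhood of $s_0$. By compactness of $P_I$, the semianalytic set
\[
\bigl\{(x,x')\ \big|\ D(x,x')^2>C_0^2\,(|\pi x-a|^2+|\pi x'-a|^2)\,|\pi x-\pi x'|^2\bigr\}
\]
has a point of $\pi^{-1}(a)\times\pi^{-1}(a)$ in its closure. The curve selection lemma \cite{Lo} says that each point in the closure of a semianalytic set is the starting point of an analytic arc which immediately enters the set. Let $(x(\tau),x'(\tau))$ be such an arc, and put $y=\pi x$, $y'=\pi x'$.

The corresponding family of loops starts at a constant loop. Its inner arcs sweep no area, and its outer arcs sweep the ruled surface between $y$ and $y'$. By analyticity, for small $\tau$ the function $|y-y'|$ is nondecreasing, and the arcs $y,y'$ are at most twice as long as their chords. Hence
\[
|D(x(\tau),x'(\tau))|\le C\int_0^\tau(|\dot y|+|\dot y'|)\,|y-y'|\le2C\bigl(|y(\tau)-a|+|y'(\tau)-a|\bigr)\,|y(\tau)-y'(\tau)| ,
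\]
where $C$ only involves the size of the symplectic form on $V$. This is a contradiction if $C_0>3C$, which proves the claim.

The set of $s_0$ for which \eqref{eq:star} holds whenever $|s-s_0|,|s'-s_0|<1/n$ is closed. These sets cover the seam as $n$ varies. So it suffices to prove $\mu(K\times\{0\})=0$ for each compact set $K$ in the interior of a compact interval $H$ such that \eqref{eq:star} holds for all $s_0\in K$ and $s,s'\in H$.

\smallskip
{\it Step 3: Extending the primitive.}
Let $h(y)=\dist(y,b(K))$. For $\eps>0$ put $H_\eps=\{s\in H\mid h(b(s))\le3\eps\}$. By \eqref{eq:star}, all $s,s'\in H_\eps$ satisfy
\begin{equation}\label{eq:star2}
|\varphi(s')-\varphi(s)-S(b(s),b(s'))|\le C_1\bigl(\eps+|b(s)-b(s')|\bigr)\,|b(s)-b(s')| .
\end{equation}
Here and below the constants are independent of $\eps$. For $y\in V$ with $h(y)<3\eps$, define
\[
\Phi(y)=\min_{s\in H_\eps}\Bigl[\varphi(s)+S(b(s),y)+C_2\bigl(\eps+|y-b(s)|\bigr)\,|y-b(s)|\Bigr].
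\]
If $C_2\ge C_1$, then \eqref{eq:star2} gives $\Phi(b(s))=\varphi(s)$ whenever $s\in H$ and $h(b(s))<3\eps$.

Let $s$ be a minimizer for $y$, put $\varrho=|y-b(s)|$, and choose $s_0\in K$ with $|y-b(s_0)|<3\eps$. The integral of $\lambda$ around a triangle is bounded by a multiple of its area. Together with \eqref{eq:star2}, this gives
\[
\varphi(s)+S(b(s),y)\ge\varphi(s_0)+S(b(s_0),y)-C_3(\eps+\varrho)^2,
\]
with $C_3$ independent of $C_2$. Take $C_2\ge2C_3$. Comparing the brackets at $s$ and $s_0$ yields $(\eps+\varrho)\varrho-\frac12(\eps+\varrho)^2\le12\eps^2$, that is, $\varrho\le5\eps$.

Now use the minimizer for $y$ as a competitor for $y'$, and vice versa. We obtain
\[
|\Phi(y')-\Phi(y)-S(y,y')|\le C\eps\,|y-y'|\qquad\text{for }|y-y'|\le\eps .
\]
Let $O\subset Q^+$ be the relatively open set where $h(u)<3\eps$ and $s$ lies in the interior of $H$. On $O$, the function $G=\Phi\circ u$ is continuous, lies in $W^{1,2}$, and satisfies
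\[
G(s,0)=\varphi(s),\qquad|u^*\lambda-dG|\le C\eps\,|du|\quad\text{almost everywhere}.
\]

\smallskip
{\it Step 4: Testing.}
If $\chi|_{Q^+}$ is supported in $O$, then the first term on the right of \eqref{eq:weak} equals $\int_{Q^+}d\chi\wedge dG$. Thus
\[
\int\chi\,d\mu=-\int_{Q^+}d\chi\wedge(u^*\lambda-dG).
\]
This extends to every continuous $W^{1,2}$ function $\chi$ with compact support in $O$, extended evenly in $t$. Indeed, mollifying and then flattening in $t$ near $t=0$ approximates such a function both uniformly and in $W^{1,2}$.

Take $\chi=\zeta\cdot\psi(h(u)/\eps)$. Here $\zeta\ge0$ is a fixed cutoff function, equal to $1$ on $K\times\{0\}$ and supported over the interior of $H$. The function $\psi\ge0$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then
\[
\mu(K\times\{0\})\le C\eps\int_{Q^+}|d\zeta|\,|du|+C\int_{\{\eps\le h(u)\le2\eps\}}|du|^2 .
\]
Both terms tend to zero with $\eps$, because $du\in L^2$.
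\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:action}--\ref{lem:neck}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:action}]
There are finitely many blocks, so we may fix one and drop it from the notation. Cut each arc of a loop at its midpoint, and run all half-arcs simultaneously, starting from the points where the loop crosses a seam. This turns the loop into a path $c\colon[0,1]\to N\times N^-$ from $A$ to $B$. Lengths are comparable and swept areas are equal. By compactness, the path of an $\eta$-small loop lies within $\varpi(\eta)$ of a point of $A\cap B$.

If (T) holds, then $\pi\colon P\to X$ is an immersion. So the diagonal is open and closed in $A\cap B=P\times_XP$, and the intersection is clean along it. A small degenerate loop is close to the diagonal. By continuity, so is every $\eta$-contractible loop once $\eta$ is small. This proves (iii). Let $Y=A\cap B$ under (C) or (A), and let $Y$ be the diagonal if we only use (T).

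Around a point of $Y$, choose Darboux coordinates $(x,y)$ with symplectic form $d(y\,dx)$, analytic under (A). After a linear change of coordinates, $A$ and $B$ are the graphs of $dF_A$ and $dF_B$, where $F_A(0)=F_B(0)=0$. Put $F=F_A-F_B$. For a path $c=(x,y)$ in this chart define
\[
\cA(c)=\int_cy\,dx+F_A(x(0))-F_B(x(1))=F(x(0))+\int_c\bigl(y-dF_B(x)\bigr)\,dx .
\]
By Stokes' theorem, the change of $\cA$ along a family is the area swept. Since $c$ ends on $B$, we have $|y-dF_B(x)|\le C\min(\ell,1)$ along $c$, where $\ell$ is the length of $c$. In particular $|dF(x(0))|\le C\min(\ell,1)$.

After shrinking the chart, $|F|\le C|dF|^{2\theta}$ for some $\theta\in(\frac12,1]$. For a clean intersection this holds with $\theta=1$, because $F$ is Morse--Bott. For an analytic function with $F(0)=0$ and $dF(0)=0$, it is \L ojasiewicz's gradient inequality \cite{Lo}. Hence
\[
|\cA(c)|\le C\min(\ell,1)^{2\theta}+C\ell\min(\ell,1)\le C\ell^{2\theta}.
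\]
This bound remains true if $\theta$ is decreased within $(\frac12,1]$.

In particular $\cA$ vanishes on all constant paths in the chart. So for a path close to any point of $Y$ in the chart, $\cA$ is the area swept in expanding from that constant path, whichever chart is used. Cover $Y$ by finitely many charts and take $\eta_0$ small. The local definitions then agree, and (ii) holds. Finally, a small degenerate loop contracts to a constant through degenerate loops, and such a family sweeps no area. This completes (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
One of $f_{i+1}(s)-t$ and $t-f_i(s)$ is at least $6\rho$; say the first. Consider the segments from $z$ or $z'$ to points of the square $Q_\rho(s,t+4\rho)$. They rise with slope at least $1$ in absolute value, and stay below height $t+5\rho$. Since $|f_j'|\le\frac14$, they lie in $\Omega_i$. They also lie in $Q_{6\rho}(z)$ and $Q_{6\rho}(z')$ respectively. Average the lengths of their images over the square, using polar coordinates at $z$ and at $z'$. This gives the first claim.

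For the second, divide $S$ into steps of length at most $\frac1{12}\min(\rho,\min_Sw_i)$. A vertical segment in $\Omega_i$ has length at most $w_i$. So in both cases the number of steps is bounded in terms of $\Lambda$.
\end{proof}

The remaining two proofs use the following discrete form of \L ojasiewicz's argument.

\begin{lemma}\label{lem:seq}
Let $a_0\le\dots\le a_N$ be real numbers with $a_N-a_0\le E$, and put $\mu_k=a_{k+1}-a_k$. Suppose that $|a_k|,|a_{k+1}|\le C\mu_k^\theta$ for $0\le k<N$. Then for $0\le m<n\le N$,
\[
\sum_{m\le k<n}\mu_k^{1/2}\le C'\Bigl(\frac{E}{1+\min(m,N-n)}\Bigr)^\kappa ,
\]
where $C'$ depends only on $C$ and $\theta$.
\end{lemma}

\begin{proof}
Let $e=\kappa/\theta=1-\frac1{2\theta}$ and $\Psi(x)=\operatorname{sign}(x)|x|^e$. Then
\[
\Psi(a_{k+1})-\Psi(a_k)\ge e\,\mu_k\,(C\mu_k^\theta)^{e-1}=e\,C^{e-1}\mu_k^{1/2}.
\]
So the sum is bounded by a multiple of $|a_m|^e+|a_n|^e$. If $a_k\ge0$, then $\mu_j\ge(|a_k|/C)^{1/\theta}$ for all $j\ge k-1$. If $a_k\le0$, the same holds for all $j\le k$. Since $\sum\mu_j\le E$, we get $|a_k|\le C\bigl(2E/(1+\min(k,N-k))\bigr)^\theta$. Apply this with $k=m$ and $k=n$.
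\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eps}]
By scaling, and by shrinking the square slightly, we may assume that $v$ is smooth on $\overline Q_1$ and that the center is $0$. Put $\Lambda_0=3r+4$.

\smallskip
{\it Step 1: There is $\eta_1>0$ with the following property. If $\cP(\cdot,\rho)\le\eta_1$ on $Q_{\Lambda_0\rho}(z)$, then}
\begin{equation}\label{eq:hole}
\mu(Q_\rho(z))\le C\,\mu\bigl(Q_{\Lambda_0\rho}(z)\less Q_\rho(z)\bigr)^\theta .
\end{equation}
Translate $z$ to $0$. One of the $r+1$ intervals $[(3n+1)\rho,(3n+4)\rho)$, $0\le n\le r$, contains none of the numbers $f_j(0)$. Let $[t_+,t_++\rho]$ be its middle third. For $|s|\le2\rho$, all seams stay at vertical distance at least $\rho/2$ from this range of heights. Choose $[t_--\rho,t_-]$ below $-\rho$ in the same way. For $0<\sigma<\rho$ set
\[
\cR_\sigma=[-\rho-\sigma,\rho+\sigma]\times[t_--\sigma,t_++\sigma].
\]
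These rectangles lie between $Q_\rho$ and $Q_{\Lambda_0\rho}$. Their horizontal sides lie in patches of width at least $2\rho$. By Lemma~\ref{lem:osc}, the images of the horizontal sides have diameter at most $C\eta_1$. So do the images of all vertical segments in $\cR_\sigma$ that lie within one patch.

Slide the right side of $\cR_\sigma$ onto the left side. This joins $\Gamma(\cR_\sigma)$ to a degenerate loop through $C\eta_1$-small loops. Choose $\eta_1$ with $C\eta_1\le\eta_0$. Then Lemma~\ref{lem:action}(i) gives $\mu(\cR_\sigma)=\cA(\Gamma(\cR_\sigma))$. On the other hand,
\[
\int_0^\rho\ell(\Gamma(\cR_\sigma))\,d\sigma\le C\int_{Q_{\Lambda_0\rho}\less Q_\rho}|dv|\le C\rho\,\mu(Q_{\Lambda_0\rho}\less Q_\rho)^{1/2}.
\]
Choose $\sigma$ for which the length is at most its average. Now Lemma~\ref{lem:action}(ii) gives \eqref{eq:hole}.

\smallskip
{\it Step 2: Induction on scales.}
Let $\delta(z)=1-|z|_\infty$. For $\lambda=2^{-n}\le\frac12$ put
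\[
\Theta(\lambda)=\sup_{z\in Q_1}\cP(z,\lambda\delta(z)).
\]
Since $|dv|$ is bounded, $\Theta(\lambda)\le\eta_1$ for small $\lambda$.

Suppose that $\Theta(\lambda)\le\eta_1$. Fix $z$ and set $\rho_k=\frac12\lambda\delta(z)\Lambda_0^{-k}$. On $Q_{\rho_0}(z)$ we have $\lambda\delta\ge\rho_0$. Hence Step 1 applies at $z$ with $\rho=\rho_{k+1}$, for every $k\ge0$. The numbers $a_k=-\mu(Q_{\rho_k}(z))$ have increments $\mu_k\le1$, so they satisfy the hypotheses of Lemma~\ref{lem:seq} for every $N$. Letting $N\to\infty$ and then $n\to\infty$ in that lemma, and using \eqref{eq:CS}, we get
\begin{equation}\label{eq:decay}
\cP(z,\rho_m)+\mu(Q_{\rho_m}(z))^{1/2}\le C\sum_{k\ge m}\mu_k^{1/2}\le C\Bigl(\frac E{1+m}\Bigr)^\kappa .
\end{equation}
If $\lambda\le\frac14$, then the case $m=0$ and \eqref{eq:CS} give $\Theta(2\lambda)\le CE^\kappa$, with $C$ independent of $\lambda$. Choose $\eps_0$ with $C\eps_0^\kappa\le\eta_1$. By induction, $\Theta(\frac12)\le\eta_1$. Now \eqref{eq:decay} with $z=0$ and $\lambda=\frac12$ is the asserted estimate for $\sigma\le\frac14$. The remaining $\sigma$ are covered by \eqref{eq:CS}.

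\smallskip
{\it Step 3: The transverse case.}
Let $\sigma$ be small. The estimate just proved, applied at nearby centers, gives $\cP(\cdot,\sigma)\le\eta$ on $Q_{\Lambda_0\sigma}$, with $\eta=C|\log\sigma|^{-\kappa}$. Take a rectangle $\cR\supset Q_\sigma$ as in Step 1. Any two vertical lines cut out of $\cR$ a rectangle whose boundary loop is $C\eta$-contractible. By Lemma~\ref{lem:action}(iii), each inner patch of $\cR$ has image of diameter at most $\varpi(\eta)$. Each point of an outer patch is joined to a horizontal side by a vertical segment in that patch, so the outer patches have images of diameter at most $C\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:neck}]
Let $4\rho\le\sigma\le R/2$. The seams in $I$ satisfy $|f_j(s)|\le\sigma/2$ for $|s|\le\sigma$, so the loop $\Gamma_\sigma$ on $\partial Q_\sigma$ is defined. Apply Lemma~\ref{lem:eps} to the squares $Q_{\sigma/2}(z)$ with $z\in\partial Q_\sigma$, and then apply Lemma~\ref{lem:osc}. This shows that $\Gamma_\sigma$ is $CE^\kappa$-small. Decrease $\eps_0$ so that $C\eps_0^\kappa\le\eta_0$. Then $a(\sigma)=\cA(\Gamma_\sigma)$ is defined, and
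\[
a(\sigma')-a(\sigma)=\mu(Q_{\sigma'}\less Q_\sigma)\qquad\text{for }\sigma\le\sigma'.
\]

Let $\sigma_k=2^{k+2}\rho$ for $0\le k\le N$, where $R/4<\sigma_N\le R/2$. Put $a_k=a(\sigma_k)$ and $\mu_k=a_{k+1}-a_k\le1$. By averaging, some $\sigma\in[\sigma_k,\sigma_{k+1}]$ has $\ell(\Gamma_\sigma)\le C\mu_k^{1/2}$, and hence $|a(\sigma)|\le C\mu_k^\theta$. Both $a_k$ and $a_{k+1}$ differ from $a(\sigma)$ by at most $\mu_k\le\mu_k^\theta$. So Lemma~\ref{lem:seq} applies.

The annulus in (a) lies between $\sigma_m$ and $\sigma_n$, for some $m,n$ with $\min(m,N-n)\ge\log_2\Lambda-3$. Since $\sum\mu_k\le(\sum\mu_k^{1/2})^2$, part (a) follows.

For (b), consider the rays from $0$ in the cone $|s|\le t$, restricted to $Q_{\sigma_N}\less Q_{\sigma_0}$. They lie in the upper outer patch. The average length of their images is at most
\[
C\int_{Q_{\sigma_N}\less Q_{\sigma_0}}\frac{|dv(\zeta)|}{|\zeta|}\,d\zeta\le C\sum_k\mu_k^{1/2}\le CE^\kappa .
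\]
Choose a ray whose image is this short. It meets the upper outer arc of every $\Gamma_\sigma$. These arcs have diameter at most $CE^\kappa$, and they cover the patch. The lower outer patch is treated in the same way.

For (c), take two vertical lines on the same side of the annulus. Form the loop whose inner arcs lie on these lines, and whose outer arcs run along the seams $f_p$ and $f_q$. By (b) and the smallness of the $\Gamma_\sigma$, this loop is $CE^\kappa$-contractible. Now apply Lemma~\ref{lem:action}(iii).
\end{proof}

\section{Examples of noncompactness for smooth correspondences}

Both examples have $r=2$, a straight middle strip, and fixed integrable complex structures. We use Koebe's distortion theorem and the smoothness of conformal maps up to smooth boundary arcs \cite{Pom}.

Choose smooth functions $G,H,h$ on $\R/2\pi\Z$, small in $\cC^1$, as follows.
\begin{itemize}
\item $G$ and $H$ vanish on $[-1,0]$. Moreover $H'>0$ on $(0,1)$ and $H'(1)=0$.
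\item On $[0,1]$, the function $g=G'$ is nonnegative and supported in $[\frac14,\frac34]$. There $\{g>0\}$ has infinitely many components, which we call bumps. Any two bumps are separated by an interval on which $g=0$.
\item $h$ has critical points $y_\nu\to0$ with $0<h_\nu:=h(y_\nu)\to0$.
\end{itemize}
Put $F(x,y)=G(x)+h(y)H(x)$ and $g_\nu=G'+h_\nu H'$. Then $dF(x,y_\nu)=g_\nu(x)\,dx$. On $[0,1]$, the function $g_\nu$ is positive in the interior and vanishes at the ends.

\begin{example}[Theorem~\ref{thm:hard} fails without a hypothesis]\label{ex:1}
Let $M_0$ and $M_2$ be points. Let $M_1=\C^2/(2\pi\Z)^4$, with coordinates $x+ix'$ and $y+iy'$. Let $L_1=\{x'=y'=0\}$, and let $L_2$ be the graph of $dF$.

Let $w^\nu$ map the strip $|\operatorname{Im}\zeta|<1$ conformally onto the lens $\{0<x<1,\ |x'|<g_\nu(x)\}$, taking $\R$ increasingly onto $(0,1)$ and $0$ to $\frac12$. On $0\le\operatorname{Im}\zeta\le1$, the map $(w^\nu,y_\nu)$ is a holomorphic strip between $L_1$ and $L_2$, with bounded energy.

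By Koebe's theorem, for real $\zeta$ the derivative $(w^\nu)'(\zeta)$ is comparable to the distance from $w^\nu(\zeta)$ to the boundary of the lens. On $[\frac14,\frac34]$ this distance is at least $ch_\nu$, and at the zeros of $g$ it is at most $Ch_\nu$. At a chosen point $x_k$ of the $k$-th bump it is at least some $c_k>0$. So the preimages $\zeta_k^\nu$ of the points $x_k$ satisfy
\[
|\zeta_k^\nu|\le C_1/h_\nu,\qquad|\zeta_k^\nu-\zeta_l^\nu|\ge c_{kl}/h_\nu\quad(k\ne l),
\]
with $c_{kl}>0$. By subharmonicity of $|(w^\nu)'|^2$, the upper half-disk of radius $\frac12$ at $\zeta_k^\nu$ has energy at least $cc_k^2$.

Set $\delta_\nu=h_\nu/2C_1$, and define $v_1^\nu(z)=(w^\nu(z/\delta_\nu+i/2),y_\nu)$ on $|t|\le\delta_\nu/2$. Along any subsequence, a diagonal subsequence has $\delta_\nu\zeta_k^\nu\to s_k\in[-\frac12,\frac12]$ for all $k$. The points $(s_k,0)$ are distinct, and each is an atom of the limit energy measure. So there is no finite set $Z$ as in Theorem~\ref{thm:hard}.
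\end{example}

\begin{example}[Theorem~\ref{thm:soft} fails under (T) alone]\label{ex:2}
Let $M_2$ be a point, and let $M_1=\C/(2\pi\Z)^2$ with coordinate $\xi+i\xi'$. Let $M_0=S^2\times\C/(2\pi\Z)^2$, with coordinate $y+iy'$ on the torus. On $S^2=\C\cup\{\infty\}$ write points as $e^{-i(x+ix')}$, so that $\{x'<0\}$ denotes the unit disk. Use an area form that equals $dx\wedge dx'$ for $|x'|\le1$.

Choose $\beta\colon\R/2\pi\Z\to[0,1]$ equal to $1$ near $0$ and to $0$ near $\pi$. Put $W=\cos\xi+\beta(\xi)F(x,y)$, and
\[
L_1=\{x'=\partial_xW,\ \ y'=\partial_yW,\ \ \xi'=-\partial_\xi W\},\qquad L_2=\{\xi'=0\}.
\]
Take $F$ so small that $|\beta'F|<|\sin\xi|$ on $\supp\beta'$. Then $\partial_\xi W$ vanishes only at $\xi\in\{0,\pi\}$, and does so transversely. Thus (T) holds. The two branches of $L_1\circ L_2$ are the graph of $dF$ and $\{x'=y'=0\}$.

Let $\Sigma$ be the slit $\{x'=0,\ \frac18\le x\le1\}$, and let
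\[
D_\nu=\bigl(\{x'<0\}\cup\{0<x<1,\ 0\le x'<g_\nu(x)\}\bigr)\less\Sigma\ \subset\ S^2 .
\]
This is a disk with a lens attached along the arc $0<x<\frac18$, so it is simply connected. Let $w^\nu$ map the lower half-plane conformally onto $D_\nu$. Normalize it to take $0$ to $(x,x')=(-\frac12,0)$, and $\infty$ to the tip of the lens at $x=1$. It is smooth up to $\R$; at the end of the slit this follows by reflection. It maps the negative axis into $\{x'=0\}$, and the positive axis into the graph of $g_\nu$. After composing with a dilation, we may assume that all but $1/\nu$ of its energy lies in $Q_{1/\nu}$.

Let $w_1$ map the strip $|t|\le\frac12$ conformally onto the lens $\{0\le\xi\le\pi,\ 0\le\xi'\le\sin\xi\}$ minus its corners, with the lower edge going to the sine curve. Its energy is $2$. Along the lower edge, $\xi$ runs from $\pi$ to $0$. So for some $s_1>0$, this edge lies in the interior of $\{\beta=0\}$ for $s\le-s_1$, and in the interior of $\{\beta=1\}$ for $s\ge s_1$.

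Choose $\delta_\nu\to0$ so small that $w^\nu$ maps $[-s_1\delta_\nu,s_1\delta_\nu]$ into the arc $\{-1\le x\le0,\ x'=0\}$, over which $F$ and $dF$ vanish. Then
\[
v_0^\nu(z)=\bigl(w^\nu(z+i\delta_\nu/2),\,y_\nu\bigr),\qquad v_1^\nu(z)=w_1(z/\delta_\nu)
\]
satisfy the seam conditions on $t=\pm\delta_\nu/2$. All of their energy concentrates at $0$, with mass
\[
m=\operatorname{area}\{x'<0\}+\int_0^1g\,dx+2 .
\]

Suppose that a subsequence converged to a finite tree as in Theorem~\ref{thm:soft}(1),(2). For large $\nu$, compact subsets of distinct components, away from the singular sets, correspond to disjoint parts of the domain. So the components in $M_1$ have total energy at most $2$.

The nonconstant components in $M_0$ are limits of univalent maps that omit $\Sigma$. By Hurwitz's theorem they are univalent, omit $\Sigma$, and have disjoint images. Each image is a connected open subset of
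\[
\bigl(\{x'\le0\}\cup\{0\le x\le1,\ 0\le x'\le g(x)\}\bigr)\less\Sigma ,
\]
so it lies in the unit disk or under a single bump. Finitely many components therefore miss the area under some bump. Their total energy is less than $m$, and the energy identity fails.
\end{example}

\end{document}
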